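\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}

\title{Generalized connected sums of constant scalar curvature metrics:
degenerate summands and codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when two closed manifolds with the same constant scalar curvature $S\neq0$ can be joined along a common submanifold $K$ of codimension at least two, by metrics of scalar curvature $S$ which converge smoothly to the given ones away from $K$. In codimension at least three this is always possible: the two metrics need not agree on $K$, and the linearized Yamabe operators may have kernels. In codimension two, for connected $K$, it is possible exactly when the normal circle is contractible in the unit normal bundle and the universal cover of $K$ is not spin. The same holds for $S=0$ if neither summand is Ricci flat.
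\end{abstract}

\section{Introduction and statement of the results}

Gluing is one of the few ways to produce constant scalar curvature metrics whose shape is known. For connected sums at points it was developed by Joyce \cite{Joy} and by Mazzeo, Pollack and Uhlenbeck \cite{MPU}, and in a localized form by Corvino, Eichmair and Miao \cite{CEM}. For the generalized connected sum $M=M_1\,\sharp_K\,M_2$ along a submanifold, the basic result is due to Mazzieri \cite{Maz1}. Starting from two metrics with the same constant scalar curvature $S\ne0$, he obtains metrics of scalar curvature $S$ on $M$ which converge to the initial ones away from $K$ and are conformal to them outside a tube. He makes three assumptions: the two metrics induce the same metric on $K$, the two linearized Yamabe operators are injective, and $K$ has codimension at least three. The construction was later extended to scalar flat summands which are not Ricci flat \cite{Maz2} and to manifolds with boundary \cite{Kaz}, and it was localized for generic data in \cite{DM}. These works keep the isometric embedding and the bound on the codimension.

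\medskip

Here we remove the first two assumptions and replace the third by a necessary and sufficient condition.

\medskip

The mere existence of a constant scalar curvature metric on $M$ is not the issue. In codimension at least three it follows from the surgery theorem of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY} and the solution of the Yamabe problem. A recent theorem of Wan \cite{Wan}, building on \cite{Loh,ART}, says that on a closed manifold a metric of scalar curvature $\ge S$ is a $C^{0,\alpha}$ limit of metrics of scalar curvature $S$. Combined with rescaling and surgery, it yields metrics on $M$ which approach the summands in $C^{0,\alpha}$. Those metrics oscillate everywhere, however, so this argument gives neither smooth convergence nor control of the conformal class.

\medskip

Our construction has three steps. First we deform each summand so that its scalar curvature is slightly larger than $S$ near $K$ and still equal to $S$ elsewhere. This can be impossible to first order, and we then work at second order. Next we use the surplus of curvature to perform the sum by surgery. Finally, with the neck now fixed, we remove the surplus by rapid oscillations near the neck and a small conformal change. No estimate has to be uniform in the size of the neck.

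\medskip

Let $(M_1,g_1)$ and $(M_2,g_2)$ be closed connected Riemannian manifolds of dimension $m\ge3$ with the same constant scalar curvature $S$. Let $K$ be a nonempty closed manifold, smoothly embedded in both with codimension $n\ge2$, and fix an isomorphism of the two normal bundles. Nothing is assumed about the metrics induced on $K$. After an isotopy the isomorphism is a fibrewise isometry. We denote by $N$ the resulting Euclidean vector bundle and by $\Sigma$ its unit sphere bundle. For small $\ep$, the boundary of the open $\ep$-tube $V_i^\ep\subset M_i$ around $K$ is identified with $\Sigma$, and
\[
M_\ep:=(M_1\setminus V_1^\ep)\cup\big(\Sigma\times[1,2]\big)\cup(M_2\setminus V_2^\ep)
\]
is diffeomorphic to $M$. A \emph{gluing family} is a family of smooth metrics $\tilde g_\ep$ on $M_\ep$, $\ep\in(0,\ep_0)$, of scalar curvature $S$, which converges to $g_i$ in $C^\infty$ on compact subsets of $M_i\setminus K$ as $\ep\to0$, for $i=1,2$.

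\begin{teor}\label{main}
Assume that $S\neq0$, or that $S=0$ and neither $g_1$ nor $g_2$ is Ricci flat. A gluing family exists if and only if one of the following holds:
\begin{itemize}
\item[(a)] $n\ge3$;
\item[(b)] $n=2$ and, for every component of $K$, the fibre of $\Sigma$ over that component is null-homotopic in $\Sigma$ and the universal cover of the component is not spin.
\end{itemize}
\end{teor}

To describe the metrics, write $S_g$ for the scalar curvature of $g$, and let
\[
P_gh=-\Delta_g\tr h+\dv\dv h-\langle\Ric_g,h\rangle,\qquad
P_g^*f=\nabla^2f-(\Delta_gf)g-f\Ric_g
\]
be its linearization and the formal adjoint. The linearized Yamabe operator is
\[
L_g=\Delta_g+\frac{S}{m-1}.
\]
We call a nonempty open set $U\subset M_i$ \emph{admissible} if there is no nonzero $f\in\ker L_{g_i}$ such that $f\ge0$ and $P_{g_i}^*f=0$ on $U$. If $L_{g_i}$ is injective, every neighbourhood of $K$ is admissible. Under the assumption of Theorem \ref{main} there is always a finite set $F_i\subset M_i$ such that every open neighbourhood of $K\cup F_i$ is admissible (Lemma \ref{finite}).

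\begin{teor}\label{structure}
Assume (a) or (b), and let $U_i\supset V_i^\ep$ be admissible, $i=1,2$. For every $\ell\in\mathbb N$ and every $\eta>0$ there is a metric $\tilde g$ on $M_\ep$ with scalar curvature $S$ such that
\begin{itemize}
\item[(i)] $\tilde g$ is conformal to $g_i$ on $M_i\setminus U_i$;
\item[(ii)] $\|\tilde g-g_i\|_{C^\ell(M_i\setminus V_i^\ep)}<\eta$.
\end{itemize}
\end{teor}

Since $\eta$ is chosen after $\ep$, the conformal factor in (i) can be made to tend to $1$ at any prescribed rate in $\ep$. One should keep in mind that in \cite{Maz1} the parameter $\ep$ is also the width of an explicit neck, whereas our neck may be much thinner than the tube and is not explicit. Under the generic condition used in localized gluing \cite{Cor,DM}, the summands need not be changed at all outside the tube.

\begin{cor}\label{local}
Assume (a) or (b). Suppose that, for $i=1,2$, the equation $P^*_{g_i}f=0$ has no nonzero solution on a shell $V_i^{r'}\setminus\overline{V_i^{r}}$ with $0<r<r'<\ep$. Then $M_\ep$ has a metric of scalar curvature $S$ which equals $g_i$ on $M_i\setminus V_i^\ep$.
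\end{cor}

A typical degenerate summand is the round sphere, where an open set is admissible exactly when it lies in no closed hemisphere. If $K$ is a great subsphere we can thus take $F_i=\emptyset$, and if $K$ is a point we can take for $F_i$ the antipodal point. Condition (b) never holds if $m\le5$ or if $N$ is trivial. It does occur: two copies of $\mathbb{CP}^j$, $j\geq2$, with the Fubini--Study metric admit a gluing family along $\mathbb{CP}^{j-1}$ if and only if $j$ is odd. For instance, $S^6$ carries constant scalar curvature metrics which converge smoothly to two copies of $\mathbb{CP}^3\setminus\mathbb{CP}^2$.

\medskip

The necessity of (b) rests on an eigenvalue estimate of Hijazi, Montiel and Zhang \cite{HMZ} when the universal cover of $K$ is spin. Otherwise, which can only happen for $m\ge6$, it rests on a comparison theorem from the recent preprint \cite{WWXZ}. That preprint is used nowhere else.

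\medskip

Some restriction is needed when $S=0$, because the connected sum of two flat tori has no scalar flat metric \cite{GL2}. We do not determine which Ricci flat summands can be glued, and we do not treat hypersurfaces. We also leave open whether the extra points $F_i$ are needed for (i). Some hypothesis is certainly needed in Corollary \ref{local}, in view of the rigidity of small spherical caps \cite{ZZ}.

\section{Building metrics on the neck}

In this section we only preserve a strict lower bound on the scalar curvature. We use the surgery theorem of \cite{GL} with an arbitrary lower bound, for which see \cite[Section 1.3]{Gro} or \cite[Appendix A]{Swe}.

\begin{teor}\label{surgery}
Let $(X,g)$ be a compact manifold with boundary, with $S_g>S$. If $X'$ is obtained by a surgery of codimension at least three in the interior of $X$, then $X'$ has a metric of scalar curvature $>S$ which agrees with $g$ near the boundary.
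\end{teor}

The topological input is a bordism argument of the kind introduced in \cite{GL}.

\begin{prop}\label{neck}
Assume (a) or (b). Let $g_i'$ be metrics on $M_i$ with $S_{g_i'}>S$ on $\overline{V_i^r}$. Then $M_r$ has a metric which equals $g_i'$ on $M_i\setminus V_i^r$ and has scalar curvature $>S$ on $\Sigma\times[1,2]$.
\end{prop}

\begin{proof}
We may treat one component of $K$ at a time. Let $D$ be the unit disc bundle of $N$. The $(m+1)$-manifold $W=D\times[1,2]$ is a cobordism, relative to the boundary, between
\[
\partial_-W=\Sigma\times[1,2]\qquad\text{and}\qquad\partial_+W=D\times\{1,2\}\cong\overline{V_1^r}\sqcup\overline{V_2^r}.
\]
A handle of index $j$ attached on the side of $\partial_-W$, when read from $\partial_+W$, performs a surgery of codimension $j$. (For $j=m+1$ it adds a sphere, which we make round and small.) By Theorem \ref{surgery} it suffices to find a relative cobordism with the same two ends and no handles of index $\le2$.

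In case (a) we take $W$ itself. It is built on $\partial_-W$ with one handle of index $n+j$ for each $j$-handle of $K$.

In case (b) we have $\dim K\ge4$, since orientable manifolds of lower dimension are spin. Hence $\dim W\ge7$. Consider the exact sequence
\[
\pi_2(\Sigma)\longrightarrow\pi_2(K)\stackrel{e}{\longrightarrow}\mathbb Z\longrightarrow\pi_1(\Sigma)\longrightarrow\pi_1(K)\longrightarrow1,
\]
in which $e$ is the Euler number of $N$ on a sphere. Let $w:\pi_2(K)\to\mathbb Z_2$ be the evaluation of $w_2(TK)$. By (b) there are classes with $e(\sigma_1)=1$ and $w(\sigma_2)=1$. One of the classes $\sigma_1$ and $\sigma_2+(1-e(\sigma_2))\sigma_1$, call it $\sigma$, satisfies
\[
e(\sigma)=1,\qquad w(\sigma)=1.
\]
Since $TW|_K=TK\oplus N\oplus\R$, the class $w_2(TW)$ vanishes on $\sigma$. So $\sigma$ is represented by an embedded sphere with trivial normal bundle in the interior of $W$. Let $W'$ be the result of surgery on it.

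This surgery does not change $\pi_1$, and $\pi_2(W')$ is a quotient of $\pi_2(W)=\pi_2(K)=\ker e\oplus\mathbb Z\sigma$ in which $\sigma$ is killed. By the exact sequence, $\partial_-W\to W'$ is an isomorphism on $\pi_1$ and is onto on $\pi_2$. Thus $(W',\partial_-W)$ is $2$-connected. By Wall's theorem \cite[Theorem 3]{Wal}, a $2$-connected relative cobordism of dimension at least six has a handle decomposition without handles of index $\le2$.
\end{proof}

\section{Expansion of the scalar curvature}

Let $(X,g)$ be closed, of dimension $m\ge3$. For a symmetric $2$-tensor $h$ with $|h|\le1/2$ we have
\begin{equation}\label{exp}
S_{g+h}=S_g+P_gh+Q_g(h)+E_0+\dv E_1,
\end{equation}
where $|E_0|+|E_1|\le C|h|\,(|h|^2+|\nabla h|^2)$ and the quadratic term is
\begin{equation}\label{quad}
Q_g(h)=-\tfrac14|\nabla h|^2+\tfrac12|\dv h|^2-\tfrac14|\nabla\tr h|^2+\mathrm{Rm}*h*h+\dv(h*\nabla h).
\end{equation}
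Here $*$ denotes a linear combination of contractions. This is the expansion of \cite[Proposition 4]{BM}. There the second term of \eqref{quad} appears as $\frac12\nabla_ih_{jk}\nabla^jh^{ik}$, which differs from ours by terms of the last two types. Note that, for smooth $f$, the quadratic form $h\mapsto\int fQ_g(h)$ is bounded on $H^1$.

The sign of the first term in \eqref{quad} means that oscillations lower the scalar curvature. This mechanism underlies \cite{ART,Wan}, which recover and refine a theorem of Lohkamp \cite{Loh}. We need it only in a weak norm, where it is elementary. We write $W^{-1,q}$ for the dual of $W^{1,q'}$, with $1/q+1/q'=1$.

\begin{lemma}\label{osc}
Let $a_1,\dots,a_J$ be smooth functions on $X$, each compactly supported in a coordinate ball. There are smooth symmetric tensors $h_j^\lambda$, $\lambda\ge1$, supported in $\operatorname{supp}a_j$, with the following properties. For every $t\in\R^J$, the tensor $h=h^\lambda(t):=\sum_jt_jh^\lambda_j$ satisfies $\tr h=0$, $|h|=O(\lambda^{-1})$ and $|\nabla h|=O(1)$. Moreover, as $\lambda\to\infty$,
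\[
P_gh\to0,\qquad Q_g(h)\to-\sum_jt_j^2a_j^2,\qquad S_{g+h}\to S_g-\sum_jt_j^2a_j^2
\]
in $W^{-1,q}$, for every $1<q<\infty$.
\end{lemma}

\begin{proof}
On the $j$-th ball let $\xi_j$ be a nonzero multiple of a coordinate function. We choose the multiples so that $|d\xi_i|\ne|d\xi_j|$ on $\operatorname{supp}a_i\cap\operatorname{supp}a_j$ for $i\ne j$. Since $m\geq3$, there are orthonormal $1$-forms $\omega_j,\omega_j'$ on the ball which are orthogonal to $d\xi_j$. Put
\[
h_j^\lambda=\frac{2a_j\cos(\lambda\xi_j)}{\lambda\,|d\xi_j|}\,\big(\omega_j\otimes\omega_j-\omega_j'\otimes\omega_j'\big).
\]
The pointwise assertions are clear, and $\dv h=O(\lambda^{-1})$ because $h_j^\lambda(\nabla\xi_j,\cdot)=0$. Hence $P_gh$, $Q_g(h)+\frac14|\nabla h|^2$ and $E_0+\dv E_1$ are all of the form $O(\lambda^{-1})+\dv O(\lambda^{-1})$, and they tend to zero in $W^{-1,q}$. Finally,
\[
\tfrac14|\nabla h|^2=2\sum_jt_j^2a_j^2\sin^2(\lambda\xi_j)+\sum_{i\neq j}c_{ij}\sin(\lambda\xi_i)\sin(\lambda\xi_j)+O(\lambda^{-1}),
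\]
with smooth $c_{ij}$ independent of $\lambda$. The phases $2\xi_j$ and $\xi_i\pm\xi_j$ have no critical points on the relevant supports. So this bounded family converges weakly to $\sum_jt_j^2a_j^2$. The convergence is strong in $W^{-1,q}$, because the embedding $L^q\subset W^{-1,q}$ is compact.
\end{proof}

\section{Analysis of the kernel of the linearized operator}

The operator $L_g$ can have a kernel both on the summands and on the connected sum. We deal with the two cases in turn.

\subsection{The kernel on the summands}

In this subsection $(X,g)$ is closed and connected, with $S_g\equiv S$. We drop the subscript $g$ and put $\KK=\ker L$.

\begin{lemma}\label{finite}
If $S\ne0$, or if $g$ is not Ricci flat, there is a finite set $F\subset X$ all of whose nonempty open neighbourhoods are admissible.
\end{lemma}

\begin{proof}
Let $f\in\KK$ be nonzero. If $S\ne0$, then $\int f=0$, so $f$ is negative somewhere. If $S=0$, then $f$ is constant and $P^*f=-f\Ric$ is nonzero somewhere. For fixed $x$, the condition that $f(x)<0$ or $P^*f(x)\ne0$ is open in $f$. By compactness of the unit sphere of $\KK$, finitely many points $x$ suffice for all $f$.
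\end{proof}

The next statement creates the surplus of curvature needed in Proposition \ref{neck}. The quadratic obstruction in its proof goes back to Fischer and Marsden \cite{FM}. The point is to find a \emph{regular} zero of that obstruction.

\begin{prop}\label{room}
Let $U\subset X$ be admissible and let $\phi\in C^\infty(X)$. Every $C^\infty$ neighbourhood of $g$ contains a metric $g'$ which is conformal to $g$ outside $U$ and satisfies $S_{g'}=S+\tau\phi$ for some $\tau>0$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to finite dimensions.} Let $\mathcal T$ be the space of smooth symmetric tensors with compact support in $U$, and let
\[
\NN=\{f\in\KK:\ P^*f=0\text{ on }U\}.
\]
We denote $L^2$ projections by $\Pi$. The image of the map $\mathcal T\to\KK$, $h\mapsto\Pi_\KK Ph$, is $\KK\cap\NN^\perp$. Choose a subspace $E\subset\mathcal T$ which is mapped isomorphically onto this image. Since $P(vg)=-(m-1)Lv$, we have
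\begin{equation}\label{orth}
\Pi_\NN P(vg+h)=0\qquad\text{for all functions }v\text{ and all }h\in\mathcal T.
\end{equation}
For the same reason, the map
\begin{equation}\label{iso}
(v,k,\psi)\longmapsto P(vg+k)-\psi
\end{equation}
is an isomorphism from $(C^{2,\alpha}\cap\KK^\perp)\times E\times\NN$ onto $C^{0,\alpha}$, and also from $(H^1\cap\KK^\perp)\times E\times\NN$ onto $H^{-1}$.

By the implicit function theorem, for $h\in\mathcal T$ small in $C^{2,\alpha}$ and $\tau$ small there is a unique small triple $(v,k,\Psi)$, depending smoothly on $(h,\tau)$, such that the metric $G(h,\tau)=e^v(g+h+k)$ satisfies
\begin{equation}\label{LS}
S_{G(h,\tau)}=S+\tau\phi+\Psi(h,\tau),\qquad\Psi(h,\tau)\in\NN.
\end{equation}
This metric is conformal to $g$ outside $U$. By Schauder estimates it is smooth, and it tends to $g$ in $C^\infty$ when $\tau\to0$ and $h\to0$ within a finite-dimensional subspace of $\mathcal T$. It remains to solve $\Psi(h,\tau)=0$ with $\tau>0$. If $\NN=0$ we are done, so assume $\NN\ne0$.

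\emph{Step 2: the quadratic obstruction.} Fix $h\in\mathcal T$ and expand
\[
G(sh,0)=g+s\bar h+s^2h_2+O(s^3).
\]
Both $\bar h$ and $h_2$ are sums of a function times $g$ and an element of $\mathcal T$. We insert this in \eqref{LS} and use \eqref{orth}. At first order we get $P\bar h=0$, and at second order
\begin{equation}\label{second}
\Psi(sh,0)=s^2\,\Pi_\NN Q(\bar h)+O(s^3).
\end{equation}
The tensor $\bar h$ depends linearly on $h$, and $\bar h-h=v'g+k'$ with $v'\perp\KK$, $k'\in E$ and $P(v'g+k')=-Ph$. The isomorphism \eqref{iso} gives
\begin{equation}\label{corr}
\|\bar h-h\|_{H^1}\le C\|Ph\|_{H^{-1}},
\end{equation}
with $C$ independent of $h$.

\emph{Step 3: a regular zero.} By admissibility, every nonzero $f\in\NN$ is negative somewhere in $U$. By compactness of the unit sphere of $\NN$, there are functions $a_1,\dots,a_J$, each compactly supported in a coordinate ball in $U$, such that every nonzero $f\in\NN$ satisfies $\int fa_j^2<0$ for some $j$. In other words, the vectors $p_j=\Pi_\NN(a_j^2)$ lie in no closed half-space through the origin. The convex cone they generate is therefore all of $\NN$. In particular they span $\NN$, and $-\sum p_j=\sum c_jp_j$ with $c_j\ge0$. Consequently the quadratic map
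\[
q:\R^J\to\NN,\qquad q(t)=-\sum_jt_j^2\,p_j,
\]
vanishes at the point $t_j=\sqrt{1+c_j}$, and its differential there is onto. We call such a point a regular zero. Regular zeros persist under $C^1$-small perturbations of the map.

Let $h^\lambda(t)$ be given by Lemma \ref{osc} and put $q_\lambda(t)=\Pi_\NN Q\big(\bar h^\lambda(t)\big)$. The tensors $h^\lambda(t)$ are bounded in $H^1$, and $\bar h^\lambda(t)-h^\lambda(t)\to0$ in $H^1$ by \eqref{corr}. So Lemma \ref{osc} gives $q_\lambda\to q$ pointwise, and hence in $C^1_{\rm loc}$, since these maps are quadratic polynomials. Fix $\lambda$ so large that $q_\lambda$ has a regular zero $t^*$.

By \eqref{second} and the smoothness of $\Psi$, the maps $t\mapsto s^{-2}\Psi(sh^\lambda(t),0)$ converge to $q_\lambda$ in $C^1_{\rm loc}$ as $s\to0$. For each small $s>0$ they thus have a regular zero near $t^*$. With $s$ fixed, this zero persists for $t\mapsto s^{-2}\Psi(sh^\lambda(t),\tau)$ when $\tau>0$ is small enough. Taking first $s$ and then $\tau$ small, we obtain the required metric $g'=G(sh^\lambda(t),\tau)$.
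\end{proof}

\subsection{The kernel on the connected sum}

Where the inequality $S_g\ge S$ is strict, the metric can be perturbed freely. The kernel can then be removed by a standard genericity argument, as in \cite{Uhl}.

\begin{lemma}\label{generic}
Let $S\ne0$, let $(X,g)$ be closed and connected, and let $\Omega$ be a nonempty open set on which $S_g>S$. Then $g$ can be modified on a compact subset of $\Omega$ so that $S_g>S$ on $\Omega$ and $L_g$ is injective.
\end{lemma}

\begin{proof}
Among all modifications with $S_g>S$ on $\Omega$, choose one for which $\dim\ker L_g$ is minimal. Let $f\in\ker L_g$ and $\mu=S/(m-1)$. If $h$ has compact support in $\Omega$, then by minimality and upper semicontinuity $\ker L_{g+sh}$ has constant dimension for small $s$. So $f$ extends to a smooth family $f_s\in\ker L_{g+sh}$. We differentiate the identity $\int(|df_s|^2-\mu f_s^2)=0$, written for the metric $g+sh$, at $s=0$. As $h$ is arbitrary, this gives
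\[
df\otimes df=\tfrac12\big(|df|^2-\mu f^2\big)\,g\qquad\text{on }\Omega .
\]
The left side has rank at most one, so both sides vanish. Hence $f=0$ on $\Omega$, and $f\equiv0$ by unique continuation.
\end{proof}

\section{The nonlinear correction}

We now pass from the inequality $S_g\ge S$ to an equality. The next proposition is a variant of the theorem of Wan \cite{Wan}, and it follows the same plan of oscillation followed by conformal correction. What we need in addition is smooth convergence and control of the conformal class where the equality already holds.

\begin{prop}\label{exact}
Let $(X,g)$ be closed and connected, with $S_g\ge S$, and suppose that $\Omega=\{S_g>S\}$ is not empty. If $S\ne0$, put $h_0=0$. If $S=0$, assume that there is a smooth tensor $h_0$ supported in $X\setminus\overline\Omega$ with $\int\langle\Ric_g,h_0\rangle\ne0$. Then there are smooth metrics $\tilde g_j$ on $X$, of scalar curvature $S$, such that
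\[
\tilde g_j=u_j^{\frac4{m-2}}\,(g+t_jh_0)\qquad\text{on }X\setminus\Omega,
\]
where $t_j\to0$ and $u_j\to1$ in $C^\infty_{\rm loc}(X\setminus\overline\Omega)$.
\end{prop}

\begin{proof}
If $S\ne0$, we may assume by Lemma \ref{generic} that $L_g$ is invertible. Fix $q>m$. For a smooth metric $\gamma$ write $\rho_\gamma=S_\gamma\,dv_\gamma/dv_g$.

\emph{Step 1: approximate solutions.} Multiplying $\sqrt{S_g-S}$ by a cut-off function, we find $a\in C_c^\infty(\Omega)$ with $S_g-S-a^2$ as small as we wish in $C^0$. Write $a^2=\sum a_\nu^2$ using a partition of unity by squares, and apply Lemma \ref{osc} with all $t_\nu=1$. Since $h$ is trace free and $|h|\,|\nabla h|\to0$, the ratio $dv_{g+h}/dv_g$ tends to $1$ in $C^1$. A diagonal argument gives smooth tensors $h_j$, compactly supported in $\Omega$, such that
\begin{equation}\label{approx}
h_j\to0\ \text{ in }C^0,\qquad\rho_{g+h_j}\to S\ \text{ in }W^{-1,q}.
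\end{equation}

\emph{Step 2: exact solutions.} Put $b=\frac{4(m-1)}{m-2}$ and $p=\frac{m+2}{m-2}$. We treat the metric and its curvature as independent parameters. For a small continuous tensor $h$, for $\rho\in W^{-1,q}$, for $u\in W^{1,q}$ near $1$ and for small $t\in\R$, set $\gamma=g+h+th_0$ and define $\Phi(h,\rho;u,t)\in W^{-1,q}$ by
\[
\langle\Phi,\zeta\rangle=\int_X\big(b\,\langle du,d\zeta\rangle_\gamma-Su^p\zeta\big)\,dv_\gamma+\big\langle\rho+\rho_{g+th_0}-\rho_g,\ u\zeta\big\rangle .
\]
As $q>m$, we have $W^{1,q}\subset C^0$, and multiplication $W^{1,q}\times W^{1,q'}\to W^{1,q'}$ is bounded. So $\Phi$ is a $C^1$ map, and $\Phi(0,S;1,0)=0$.

If $S\ne0$ we fix $t=0$. The differential in $u$ at this point is $-b\Delta_g-(p-1)S=-bL_g$, an isomorphism $W^{1,q}\to W^{-1,q}$.

If $S=0$ we require $u-1$ to have mean zero. The differential in $(u,t)$ is then $(v,t)\mapsto-b\Delta_gv+tP_gh_0$. It is an isomorphism because $\int P_gh_0=-\int\langle\Ric_g,h_0\rangle\ne0$.

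In both cases, the implicit function theorem and \eqref{approx} give, for large $j$, solutions of
\[
\Phi(h_j,\rho_{g+h_j};u_j,t_j)=0,\qquad u_j\to1\text{ in }W^{1,q},\quad t_j\to0 .
\]
Put $\gamma_j=g+h_j+t_jh_0$. The supports of $h_j$ and $h_0$ are disjoint, so $\rho_{\gamma_j}=\rho_{g+h_j}+\rho_{g+t_jh_0}-\rho_g$. Thus $u_j$ is a positive weak solution of
\[
-b\,\Delta_{\gamma_j}u_j+S_{\gamma_j}u_j=S\,u_j^p .
\]
It is smooth by elliptic regularity, and $\tilde g_j=u_j^{4/(m-2)}\gamma_j$ has scalar curvature $S$. On $X\setminus\overline\Omega$ the coefficients of this equation converge smoothly and $u_j\to1$ uniformly. Interior estimates give the smooth convergence of $u_j$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
If $S\neq0$, put $h_0=0$. If $S=0$, admissibility means that $\Ric_{g_1}$ does not vanish identically on $U_1$. We then fix $h_0$ with compact support in $U_1\setminus K$ such that $\int\langle\Ric_{g_1},h_0\rangle\ne0$.

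Choose $r<\ep/2$ such that $\overline{V_1^{2r}}$ misses the support of $h_0$. Let $\phi_i\ge0$ be supported in $V_i^{2r}$ and equal to $1$ on $\overline{V_i^r}$. Proposition \ref{room} gives metrics $g_i'$, conformal to $g_i$ outside $U_i$, with
\[
S_{g_i'}=S+\tau_i\phi_i,\qquad\tau_i>0,\qquad\|g_i'-g_i\|_{C^\ell}<\eta/2 .
\]
If $S=0$, we take $g_1'$ so close to $g_1$ that the condition on $h_0$ also holds for $g_1'$.

Proposition \ref{neck} now gives a metric $g$ on $M_r$ with $S_g\ge S$. The set $\{S_g>S\}$ is nonempty, and its closure misses $M_i\setminus V_i^{2r}$. The manifold $M_r$ is connected because $n\ge2$, so Proposition \ref{exact} applies. For large $j$ the metric $\tilde g_j$ satisfies (i) and (ii). It remains to identify $M_r$ with $M_\ep$ by a diffeomorphism which is the identity on $M_i\setminus V_i^\ep$.
\end{proof}

The existence part of Theorem \ref{main} follows by taking $\ell\ge1/\ep$, $\eta=\ep$ and the admissible sets given by Lemma \ref{finite}.

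\begin{proof}[Proof of Corollary \ref{local}]
By unique continuation, $V_i^\ep$ is admissible. Theorem \ref{structure}, applied with $r/2$ in place of $\ep$, gives metrics of scalar curvature $S$ which are arbitrarily $C^\infty$-close to $g_i$ on $M_i\setminus V_i^{r/2}$. We then use Delay's form \cite[Theorem 1.1]{Del} of Corvino's theorem \cite{Cor}. It states that if $P_g^*$ has no kernel on a precompact smooth shell, then any metric $\bar g$ sufficiently close to $g$ can be joined to $g$ across the shell by a smooth metric of scalar curvature $\chi S_g+(1-\chi)S_{\bar g}$, where $\chi$ is a cut-off function. Here both scalar curvatures equal $S$.
\end{proof}

\section{The obstruction in codimension two}

The following proposition completes the proof of Theorem \ref{main}. It holds for every $S$, with no assumption on the Ricci tensors.

\begin{prop}\label{obstruction}
Let $n=2$ and suppose that (b) fails. Then no family of metrics $\tilde g_\ep$ on $M_\ep$ with scalar curvature $\ge S$ converges in $C^2$ to $g_i$ on compact subsets of $M_i\setminus K$, $i=1,2$.
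\end{prop}

We will use two bounds on the mean curvature $H$ of a boundary. Our convention is that $H$ is the trace of the second fundamental form $\II$, and that it is positive for a Euclidean ball.

\begin{teor}\label{fillin}
Let $Z$ be a compact connected oriented Riemannian manifold of dimension at least three, with positive scalar curvature and with $H>0$ on $\partial Z$.
\begin{itemize}
\item[(1)] {\rm\cite[Theorem 6]{HMZ}} If $Z$ is spin, every eigenvalue $\lambda$ of the Dirac operator of $\partial Z$, for the induced spin structure, satisfies $|\lambda|\ge\frac12\min H$.
\item[(2)] {\rm\cite[Theorem 2.1]{WWXZ}} If $f:\partial Z\to S^{\dim Z-1}$ is a smooth map to the unit sphere and $H>\|df\|_{\tr}$ everywhere, then $\deg f=0$. Here $\|\cdot\|_{\tr}$ is the sum of the singular values.
\end{itemize}
\end{teor}

The boundary may be disconnected. This is allowed in (2), and connectedness plays no role in the proof of (1), which applies the spinorial Reilly inequality to a harmonic spinor with Atiyah--Patodi--Singer boundary data.

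Suppose that a family as in Proposition \ref{obstruction} exists. From now on $K$ denotes a component for which (b) fails, and $\tilde K$ is its universal cover. We fix $\delta>0$ with $S+\delta^{-2}>0$, and a small coordinate ball $B\subset K$ with an orthonormal frame of $N$ near $\overline B$. The letter $C$ denotes constants which are independent of the parameters $r$, $\ep$, $\kappa$ used below.

\subsection{The boundary of the neck}

For small $r$, the second fundamental form of $\partial V_i^r$ for $g_i$ equals $r^{-1}\vartheta\otimes\vartheta+O(1)$, where $\vartheta$ is dual to a unit vector along the circle fibres. Over $B$ we have Fermi coordinates $(z,\theta)$ on $\partial V_1^r$. In the commuting frame $(\partial_{z},r^{-1}\partial_\theta)$, the induced metric has the matrix
\[
\operatorname{diag}\big(g_K(z),1\big)+r\,\beta(z,r,\theta),
\]
where $g_K$ is induced by $g_1$ and $\beta$ is smooth up to $r=0$. In particular the entries have bounded derivatives along this frame.

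Let $Y\cong\Sigma\times[1,2]$ be the compact region of $M_\ep$ between $\partial V_1^r$ and $\partial V_2^r$, with the metric $\tilde g_\ep$. For each $r$ we take $\ep$ so small that the following properties are inherited from $g_1$ and $g_2$.
\begin{itemize}
\item[(B1)] On $\partial Y$ we have $H\ge r^{-1}-C$, and $|\II(X,X)|\le C|X|^2$ for tangent vectors $X$ orthogonal to the fibres.
\item[(B2)] Over $B$, the metric of $\partial V_1^r$ is $(1+Cr)$-bi-Lipschitz to $g_K+r^2d\theta^2$. The orthonormal frame obtained from $(\partial_z,r^{-1}\partial_\theta)$ by the Gram--Schmidt process has connection coefficients bounded by $C$.
\end{itemize}
We choose the product structure on $Y$ so that the segments $\{x\}\times[1,2]$ meet $\partial Y$ orthogonally. Since (b) fails, one of two cases occurs.

\medskip

\noindent\textbf{Case 1.} $\tilde K$ is spin. Let $\hat\Sigma$ be the pull-back of $\Sigma$ to $\tilde K$, and put $d=1$.

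\medskip

\noindent\textbf{Case 2.} The fibre is not null-homotopic in $\Sigma$. It then generates a nontrivial cyclic group, the kernel of $\pi_1(\Sigma)\to\pi_1(K)$. Choose a subgroup of finite index $d\ge2$ in this group, and let $\hat\Sigma$ be the corresponding cover of $\Sigma$.

\medskip

In both cases $\hat\Sigma$ is an orientable circle bundle over $\tilde K$, whose fibres cover those of $\Sigma$ exactly $d$ times. We give $\hat Y=\hat\Sigma\times[1,2]$ the lifted metric. The projection $\pi:\hat Y\to\tilde K$ is a proper submersion. We identify $B$ with one of its lifts to $\tilde K$.

\subsection{A compact manifold with positive scalar curvature}

The manifold $\hat Y$ need not be compact, and $S$ need not be positive. One construction remedies both defects.

Choose a proper smooth function $\varrho_0:\tilde K\to[0,\infty)$ which has bounded gradient and Hessian and vanishes on $B$. For instance, take $\chi\in C_c^\infty(\tilde K)$ whose translates form a partition of unity, form $\sum_{\gamma\in\pi_1(K)}|\gamma|\,\chi\circ\gamma^{-1}$ with $|\gamma|$ the word length, and cut off near $B$. Put $\varrho=\varrho_0\circ\pi$. Since $Y$ is compact, $\varrho$ has bounded gradient and Hessian and $\hat Y$ has bounded curvature, with bounds depending on $r$ and $\ep$. Along $\partial\hat Y$, the vector $\nabla\varrho$ is tangent to the boundary and orthogonal to the fibres.

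Let $\kappa>0$ be such that $\delta^2/\kappa$ is a regular value of $\varrho_0$. By Sard's theorem, $\kappa$ can be taken arbitrarily small. Define
\[
Z=\big\{(x,w)\in\hat Y\times\R^3:\ |w|^2+\kappa\varrho(x)=\delta^2\big\}.
\]
This is a smooth compact orientable $(m+2)$-manifold with boundary, and we give it the induced metric.

\begin{lemma}\label{compact}
If $\kappa$ is small enough, $Z$ has positive scalar curvature and $\partial Z$ has mean curvature at least $r^{-1}-C$.
\end{lemma}

\begin{proof}
In this proof the terms $O(\kappa)$ may depend on $r$ and $\ep$. Put $F=|w|^2+\kappa\varrho$ and $\Lambda=|\nabla F|$, so that $0<\Lambda^2\le4\delta^2+O(\kappa^2)$ on $Z$. The unit normal of $Z$ is $\nu=\Lambda^{-1}(\kappa\nabla\varrho,2w)$, and the second fundamental form is $A=\Lambda^{-1}\nabla^2F|_{TZ}$.

Up to $O(\kappa)$, the form $\nabla^2F|_{TZ}$ is the restriction of $2|dw|^2$. This restriction is nonnegative and has the eigenvalue $2$ at least twice, because $TZ\cap\R^3$ has dimension at least two. Hence $(\tr A)^2-|A|^2\ge(8-O(\kappa))\Lambda^{-2}$. Also $\Ric(\nu,\nu)=O(\kappa^2)\Lambda^{-2}$. By the Gauss equation, for small $\kappa$,
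\[
S_Z\ge S+\frac{8-O(\kappa)}{4\delta^2+O(\kappa^2)}\ge S+\delta^{-2}>0 .
\]
The hypersurface $Z$ meets $\partial\hat Y\times\R^3$ orthogonally, so
\[
H_{\partial Z}=H_{\partial\hat Y}-\II(\nu',\nu'),\qquad\nu'=\kappa\Lambda^{-1}\nabla\varrho .
\]
The vector $\nu'$ has length at most one and is orthogonal to the fibres. The bound on $H_{\partial Z}$ follows from (B1).
\end{proof}

Since $\varrho=0$ over $B$, the boundary of $Z$ contains the Riemannian product of the round sphere $S^2_\delta$ with the part of the cover of $\partial V_1^r$ lying over $B$. Fix a closed coordinate ball $B'=\{y\in\R^m:|y|\le1\}$ in $B\times S^2_\delta$, independent of $r$. We obtain a region
\[
\mathcal O=B'\times(\R/2\pi d\,\mathbb Z)\subset\partial Z
\]
on which the estimates (B2) hold. We replace $Z$ by its component containing $\mathcal O$.

\subsection{Conclusion of the proof}

\noindent\textbf{Case 1.} We have $T\hat Y\cong\pi^*T\tilde K\oplus\R^2$, where $\R^2$ is spanned by the fibre and interval directions. The spin structure of $\tilde K$ therefore induces spin structures on $\hat Y$, on $Z$ and on $\partial Z$. By construction, the frame $(\partial_y,r^{-1}\partial_\theta)$ lifts to this spin structure over $\mathcal O$, and so does its orthonormalization. These are the projectable spin structures of \cite{AB}, for which some Dirac eigenvalues stay bounded as the circles collapse.

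To check this here, fix a nonzero function $\zeta(y)$ with compact support in the interior of $B'$. Let $\varphi$ be $\zeta$ times a unit spinor with constant components in the orthonormal frame. By (B2), the Dirac operator $\mathcal D$ of $\partial Z$ satisfies $\|\mathcal D\varphi\|_{L^2}\le C\|\varphi\|_{L^2}$. So it has an eigenvalue with $|\lambda|\le C$. But Lemma \ref{compact} and Theorem \ref{fillin}(1) give $|\lambda|\ge\frac12(r^{-1}-C)$, a contradiction for small $r$.

\medskip

\noindent\textbf{Case 2.} Let $s:[0,1]\to[0,\pi]$ be smooth and nondecreasing, equal to $0$ near $0$, to $\pi/2$ near $1/2$, and to $\pi$ near $1$. Define $f:\mathcal O\to S^{m+1}\subset\mathbb C\times\R^m$ by
\[
f(y,\theta)=
\begin{cases}
\big(\cos s(|y|)\,e^{i\theta/d},\ \sin s(|y|)\,y/|y|\big)&\text{if }|y|\le1/2,\\[1mm]
\big(\cos s(|y|),\ \sin s(|y|)\,y/|y|\big)&\text{if }|y|\ge1/2,
\end{cases}
\]
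and extend it by the constant $(-1,0)$ to the rest of $\partial Z$. The map $f$ is smooth. A generic point of the sphere has exactly one preimage, so $\deg f=\pm1$. Since $|\partial_\theta f|\le1/d$ and $|\partial_yf|\le C$, property (B2) gives
\[
\|df\|_{\tr}\le(1+Cr)\Big(\frac1{dr}+C\Big)\le\frac1{2r}+C .
\]
For small $r$ this is less than $H_{\partial Z}$, by Lemma \ref{compact}. This contradicts Theorem \ref{fillin}(2).

\medskip

Proposition \ref{obstruction} is proved, and with it Theorem \ref{main}. \qed

\end{document}
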